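\documentclass[a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ch}{Ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\laurent}[2]{\F_{#1}(\!(#2)\!)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Locally compact near-domains]{The structure of locally compact near-domains and t.d.l.c.\ groups that act sharply $2$-transitively}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
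This paper concerns the splitting problem for sharply $2$-transitive groups, and the equivalent question of whether a near-domain must be a near-field. For abstract groups the answer is negative, and the first counterexamples had characteristic $2$. For connected locally compact near-domains, a positive answer was given by Tits in the 1950s.

We settle the totally disconnected case. Every nondiscrete, totally disconnected, locally compact near-domain is a near-field, in every characteristic including $2$, and this near-field is planar.

We deduce this from a version of Frobenius' theorem. If a nondiscrete totally disconnected locally compact group acts sharply $2$-transitively with unimodular point stabilisers, then its fixed-point-free elements form, with the identity, a closed abelian normal subgroup. The main step is a theorem about closed groups of tree automorphisms that fix an end and are $2$-transitive on the remaining ends. The proof makes no use of involutions.
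\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sharp $2$-transitivity and local compactness}

A group $G$ of permutations of a set $X$ is \emph{sharply $2$-transitive} if it acts regularly on the set $X^{(2)}$ of ordered pairs of distinct points. The basic example is the group of maps $x \mapsto a + bx$, with $b \neq 0$, of a field. In this example the translations form a regular abelian normal subgroup, and a sharply $2$-transitive group with such a subgroup is said to \emph{split}.

Finite sharply $2$-transitive groups split for a strong reason: the identity and the fixed-point-free elements form a subgroup. This special case of Frobenius' theorem is proved by counting, and the count has no meaning when $X$ is infinite. Whether infinite sharply $2$-transitive groups must split was unknown for many decades, until Rips, Segev and Tent \cite{RST} showed that they need not. Their examples have \emph{characteristic $2$}, which means that involutions have no fixed points. Examples in characteristic $0$ followed in \cite{RT}.

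Local compactness is a natural substitute for finiteness here. Tits \cite{Tits52, Tits56} proved that the sharply $2$-transitive transformation groups of connected locally compact spaces split. Connected components form a system of imprimitivity, so a space with a $2$-transitive group of homeomorphisms is either connected or totally disconnected. Discrete spaces are the setting of the abstract problem. What remains is the case where $X$ is totally disconnected but not discrete, and to our knowledge this case has been open since the work of Tits. It is the subject of this paper. We abbreviate ``totally disconnected and locally compact'' to \emph{tdlc}.

\begin{definition} \label{def:top}
Let $G$ be a topological group acting continuously and sharply $2$-transitively on a Hausdorff space $X$, and fix distinct points $0, 1 \in X$. We call $(G,X)$ a \emph{topological sharply $2$-transitive group} if the bijection
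\[ G \to X^{(2)}, \qquad g \mapsto (g0, g1), \]
is a homeomorphism.
\end{definition}

By the open mapping theorem, the last condition is automatic when $G$ and $X$ are locally compact and $G$ is $\sigma$-compact.

\subsection{Near-domains} \label{sub:neardomains}

Sharply $2$-transitive groups are coordinatised by near-domains (see \cite{Karzel} and \cite{Kerby}). A \emph{near-domain} is a set $F$ with two operations that satisfy the following:
\begin{enumerate}
\item $(F,+)$ is a loop with neutral element $0$, and $a+b = 0$ implies $b+a = 0$;
\item $F \setminus \{0\}$ is a group under multiplication, and $0a = a0 = 0$ for all $a$;
\item $a(b+c) = ab + ac$ for all $a,b,c$;
\item for all $a,b$ there exists $d \neq 0$ such that $a + (b+x) = (a+b) + dx$ for all $x$.
\end{enumerate}
The maps $x \mapsto a + bx$ with $b \neq 0$ form a sharply $2$-transitive group, called the \emph{affine group} of $F$, and every sharply $2$-transitive group arises in this way. If addition is associative then $F$ is a \emph{near-field}, and this happens precisely when the affine group splits. A near-field is \emph{planar} if the equation $ax = bx + c$ has a solution whenever $a \neq b$. The planar near-fields are the ones that coordinatise projective planes, and there are infinite near-fields that are not planar \cite{Zemmer}.

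A \emph{topological near-domain} is a near-domain with a Hausdorff topology for which addition, multiplication and multiplicative inversion are continuous, and for which the solution $x$ of $a + x = c$ depends continuously on $(a,c)$.

\subsection{Theorems for near-domains and sharply $2$-transitive groups}

Our first theorem answers the splitting question for tdlc near-domains.

\begin{theorem} \label{thm:neardomain}
Every nondiscrete tdlc topological near-domain is a planar near-field. Its additive group is isomorphic to $\Q_p^d$ or to $\laurent{p}{t}^d$, for some prime $p$ and some $d \geq 1$.
\end{theorem}

It is a consequence of the following statement about groups.

\begin{theorem} \label{thm:main}
Let $(G,X)$ be a topological sharply $2$-transitive group, with $G$ tdlc and $X$ nondiscrete. Suppose that the point stabilisers of $G$ are unimodular. Then the identity and the fixed-point-free elements of $G$ form a closed abelian normal subgroup $N$, and $N$ is regular on $X$. In particular, $G$ splits.

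As a topological group, $N$ is isomorphic to $\Q_p^d$ or to $\laurent{p}{t}^d$, for some prime $p$ and some $d \geq 1$.
\end{theorem}

\begin{remark} \label{rem:scope}
We show in Proposition~\ref{prop:equiv} that the point stabilisers are unimodular if and only if $xy \to 0$ as $x \to 0$, for each $y$ in the associated near-domain. This is why Theorem~\ref{thm:neardomain} needs no further hypothesis. We have not been able to decide whether a nondiscrete tdlc group as in Definition~\ref{def:top} can have a non-unimodular point stabiliser, and Theorem~\ref{thm:main} says nothing about such a group.
\end{remark}

\subsection{Theorems for groups acting on trees}

The groups in Theorem~\ref{thm:main} turn out to act on locally finite trees. In that setting sharpness can be relaxed.

\begin{theorem} \label{thm:tree}
Let $T$ be the regular tree of finite valency $q+1 \geq 3$. Let $G$ be a closed subgroup of $\aut T$ that fixes an end $\infty$ and is $2$-transitive on the set $X$ of all other ends. Let $N$ be the set of elements of $G$ that fix pointwise some horoball centred at $\infty$.

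If the stabiliser in $G$ of two points of $X$ is finite, then $N$ is a closed abelian normal subgroup of $G$ that is regular on $X$. It is isomorphic to $\Q_p^d$ or to $\laurent{p}{t}^d$, for some prime $p$ and some $d \geq 1$.
\end{theorem}

\begin{corollary} \label{cor:moufang}
Let $T$ be as above, and let $G \leq \aut T$ be closed and $3$-transitive on the set $\partial T$ of ends. If the stabiliser of three ends is finite, then $G$ is Moufang with abelian root groups. That is, there is a conjugacy class of abelian subgroups $N_\xi \unlhd G_\xi$, for $\xi \in \partial T$, with $N_\xi$ regular on $\partial T \setminus \{\xi\}$.
\end{corollary}

Here is the idea behind Theorem~\ref{thm:tree}. Fix a vertex, and filter its stabiliser by the kernels of the actions on successive generations of its descendants. We show that any factor of this filtration is either of bounded order, or acts independently at two widely separated vertices. If all sufficiently deep factors act independently, then one can adjust an element one generation at a time until it fixes two prescribed ends, and this produces an infinite two-point stabiliser. Otherwise infinitely many factors are bounded, and this forces $N$ to be regular.

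\subsection{Comparisons with earlier splitting results}

The closest earlier result is the theorem of Tits mentioned above. The near-fields that occur there were classified by Kalscheuer \cite{Kalscheuer}; see \cite{Kramer} for a modern account of $2$-transitive actions on connected locally compact spaces. Disconnected locally compact near-fields were studied by Grundh\"ofer \cite{Grundhofer}, who takes the associativity of addition as given.

Splitting is also known for linear groups, under restrictions on the characteristic, by work of Glasner and Gulko \cite{GG}. Arguments of this kind typically rely on the bijection between points and involutions that exists when the characteristic is not $2$. Our argument does not distinguish between characteristics until after splitting has been proved.

Carette and Dreesen \cite{CD} brought trees into the study of sharply $3$-transitive actions on compact spaces. Caprace and De Medts \cite{CDM} related the Moufang property of a boundary action to the closedness of contraction groups. We do not assume that any contraction group is closed. Vertex-transitive closed groups of tree automorphisms that fix an end are the \emph{scale groups} of Willis \cite{WillisScale}.

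Three of our steps adapt familiar techniques. The compact open subgroup in Proposition~\ref{prop:tree} is found by the first step of Willis' tidying procedure \cite{Willis94}. Lemma~\ref{lem:nontrivial} produces a normal subgroup by compactness, much as in \cite[Section 1.4]{BM}. The random choice in Lemma~\ref{lem:sampling} is modelled on the way Babai \cite{Babai} finds a small base for a permutation group of large minimal degree.

\section{Preliminaries}

\subsection{Permutation groups}

Our groups act on the left. A $2$-transitive group is primitive, so each of its nontrivial normal subgroups is transitive. If $N$ is a regular normal subgroup of a permutation group $G$ on $X$, and $0 \in X$, then the bijection $g \mapsto g0$ identifies the conjugation action of $G_0$ on $N$ with the action of $G_0$ on $X$.

\subsection{Topological groups}

By van Dantzig's theorem, the compact open subgroups of a tdlc group form a neighbourhood basis of the identity. Every compact subgroup $D$ lies in a compact open subgroup: intersect the finitely many $D$-conjugates of a compact open subgroup, and multiply the result by $D$.

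A locally compact group is unimodular if and only if its inner automorphisms preserve Haar measure. In particular, a group with a compact open normal subgroup is unimodular.

If $\alpha$ is an automorphism of a topological group, we say that an element $k$ is \emph{contracted} by $\alpha$ if $\alpha^n(k) \to 1$ as $n \to +\infty$. We need the following special case of results of Baumgartner and Willis.

\begin{theorem}[{\cite[Proposition 3.24 and Theorem 3.32]{BW}}] \label{thm:BW}
Let $\alpha$ be a continuous automorphism of a metrisable profinite group $D$. If $\alpha$ contracts no nontrivial element, then the open subgroups $O$ with $\alpha(O) = O$ form a neighbourhood basis of the identity.
\end{theorem}

\subsection{Trees with a distinguished end} \label{sub:trees}

Let $T$ be the regular tree of valency $q+1 \geq 3$, let $\infty$ be an end, and let $X = \partial T \setminus \{\infty\}$. We identify a vertex with the set of those $x \in X$ for which the line from $x$ to $\infty$ passes through it, and we call this set a \emph{ball}.

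The horospheres centred at $\infty$ divide the balls into \emph{levels}, indexed by $\Z$. The balls of level $n$ partition $X$. Each ball $b$ of level $n$ is the disjoint union of $q$ balls of level $n+1$; these are its \emph{children}, and they form a set $\ch(b)$. Two distinct points, or two disjoint balls, are \emph{separated at level $n$} if they lie in different children of a ball of level $n$.

An automorphism of $T$ that fixes $\infty$ shifts all levels by the same integer. It fixes pointwise a horoball centred at $\infty$ if and only if it fixes every ball of some level. In a closed subgroup of $\aut T$, the stabiliser of a vertex is compact and open.

\section{The proof part I: Contracting elements}

In this section we construct the tree. Throughout, $(G,X)$ is a topological sharply $2$-transitive group with $G$ tdlc and $X$ nondiscrete, and $H := G_0$. We do not yet assume that $H$ is unimodular.

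It follows from Definition~\ref{def:top} that the orbit maps $G \to X$ are open, and that for each $x \neq 0$ the map $g \mapsto gx$ is a homeomorphism from $H$ to $X \setminus \{0\}$. Since $G$ is transitive, $X$ has no isolated points.

Fix a compact open subgroup $W \leq G$ and put $K := W \cap H$. The orbit $Y := W0$ is compact and open, and it carries a unique $W$-invariant probability measure $\nu$. The group $K$ acts freely on $Y \setminus \{0\}$ with compact open orbits. For $x \in Y \setminus \{0\}$ and $r > 0$, define
\[ m(x) := \nu(Kx) > 0, \qquad B_r := \{0\} \cup \{x \in Y \setminus \{0\} : m(x) \leq r\}. \]
Only finitely many $K$-orbits have measure greater than $r$, so $B_r$ is a compact open $K$-invariant neighbourhood of $0$. The function $m$ is locally constant, so it is bounded away from zero on compact subsets of $Y \setminus \{0\}$. Hence the sets $B_r$ form a neighbourhood basis of $0$.

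\begin{lemma} \label{lem:omega}
There is a nontrivial homomorphism $\omega : H \to \R_{>0}$, trivial on $K$, with the following property. For each $g \in H$, we have $m(gx) = \omega(g)m(x)$ for all $x \neq 0$ in some neighbourhood of $0$.
\end{lemma}

\begin{proof}
Let $g \in H$ and $W' := W \cap g^{-1}Wg$. On the compact open set $W'0$, the measures $S \mapsto \nu(S)$ and $S \mapsto \nu(gS)$ are nonzero and $W'$-invariant. Hence there is a number $\chi(g) > 0$ such that $\nu(gS) = \chi(g)\nu(S)$ for all Borel sets $S \subseteq W'0$.

Put $K' := K \cap g^{-1}Kg$ and $K'' := gK'g^{-1}$. Let $x \neq 0$ lie in a set $B_r \subseteq W'0$. Since $K$ acts freely and preserves $\nu$, we have
\[ \nu(K'x) = \frac{m(x)}{|K:K'|} \quad \text{and} \quad \nu(gK'x) = \nu(K''gx) = \frac{m(gx)}{|K:K''|}. \]
Thus $m(gx) = \omega(g)m(x)$, where
\begin{equation} \label{eq:omega}
\omega(g) := \chi(g) \, \frac{|K:K''|}{|K:K'|}.
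\end{equation}
Because $0$ is not isolated, $\omega(g)$ is determined by the property in the statement. It follows that $\omega$ is a homomorphism and is trivial on $K$.

Suppose $\omega$ is trivial. Then each $g \in H$ satisfies $gB_r = B_r$ for all small $r$, and so $\chi(g) = 1$. By \eqref{eq:omega} the subgroups $K'$ and $gK'g^{-1}$ have the same Haar measure in $H$. Hence $H$ is unimodular.

Now consider the measures $g_*\nu$ on the open sets $gY$, for $g \in G$. Any two of them agree where both are defined. Indeed, if $y \in gY \cap g'Y$, then after multiplying $g$ and $g'$ on the right by elements of $W$ we may assume $g0 = g'0 = y$. Then $g^{-1}g' \in H$ preserves $\nu$ near $0$, so the two measures agree near $y$. They therefore combine to give a $G$-invariant Radon measure on $X$ that extends $\nu$.

The restriction of this measure to $X \setminus \{0\} \cong H$ is a left Haar measure. The $K$-orbits correspond to the cosets $Kg$, and these all have the same measure because $H$ is unimodular. Thus $m$ is constant. This is impossible, since every $B_r$ contains points other than $0$.
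\end{proof}

Let $D := \ker \omega$. This subgroup is open, so $\omega$ takes finitely many values on each compact subset of $H$.

Let $h$ be any element of $H$ with $\theta := \omega(h) < 1$. Choose $B = B_r$ so small that $m(hx) = \theta m(x)$ for all $x \in B \setminus \{0\}$. Then $h^nB \subseteq B_{\theta^n r}$ for all $n \geq 0$, so $h^n \to 0$ uniformly on $B$. The set $C := B \setminus hB$ is a nonempty compact subset of $X \setminus \{0\}$, and
\[ B \setminus \{0\} = \bigcup_{n \geq 0} h^nC. \]
Fix $x_0 \in C$.

\begin{lemma} \label{lem:Q}
There is a compact set $Q \subseteq H$ such that, whenever $g \in H$ satisfies $\theta \leq \omega(g) \leq 1$, we have $h^{-n}gh^n \in Q$ for all sufficiently large $n$. Moreover, $\omega(H)$ is infinite cyclic.
\end{lemma}

\begin{proof}
For large $n$, the point $y := gh^nx_0$ lies in $B$ and satisfies $m(y) = \omega(g)\theta^n m(x_0)$. Write $y = h^jx$ with $x \in C$ and $j \geq 0$, so that $m(y) = \theta^j m(x)$. As $m$ takes finitely many values on $C$, we have $|j-n| \leq e$ for a constant $e$ that depends on neither $g$ nor $n$. So $h^{-n}gh^nx_0$ lies in the compact set $\bigcup_{|i| \leq e} h^iC$. Take $Q$ to be the preimage of this set under the homeomorphism $g \mapsto gx_0$.

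It follows that $\omega(H) \cap [\theta, 1]$ is contained in the finite set $\omega(Q)$. Hence $\omega(H)$ is a nontrivial discrete subgroup of $\R_{>0}$.
\end{proof}

Henceforth we choose $h$ so that $\theta$ generates $\omega(H)$. Thus $H = \langle h \rangle D$. For $x \neq 0$, let $g_x$ be the element of $H$ that maps $1$ to $x$. In the affine group of a near-domain, $g_x$ is left multiplication by $x$.

\begin{proposition} \label{prop:equiv}
The following are equivalent:
\begin{enumerate}
\item $H$ is unimodular;
\item for each $y \in X$, we have $g_xy \to 0$ as $x \to 0$;
\item $D$ is compact.
\end{enumerate}
When they hold, $h^n \to 0$ uniformly on every compact subset of $X$, as $n \to +\infty$.
\end{proposition}

\begin{proof}
Assume (1), and let $\mu$ be a Haar measure on $H$. By Lemma~\ref{lem:Q}, the group $D$ is the increasing union of the closed sets
\[ \{g \in D : h^{-n}gh^n \in Q \text{ for all } n \geq j\}, \qquad j \geq 0. \]
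Each has measure at most $\mu(Q)$, since conjugation preserves $\mu$. So $\mu(D)$ is finite. Hence $K$ has finite index in $D$, and (3) holds.

Assume (2). We have $g_{h^nx_0} = h^ng_{x_0}$ and $h^nx_0 \to 0$. Since $g_{x_0}$ is a permutation of $X$, it follows that $h^ny \to 0$ for every $y \in X$. Therefore $X \setminus \{0\} = \bigcup_{n \in \Z} h^nC$, and so $H = \langle h \rangle Q_0$, where $Q_0 := \{g \in H : gx_0 \in C\}$ is compact. Since $\omega(Q_0)$ is finite, $D$ lies in the union of finitely many sets $h^nQ_0$. Again (3) holds.

Finally, assume (3). Then $D$ is a compact open normal subgroup of $H$, which gives (1). The open sets $h^jDx_0$, for $j \in \Z$, cover $X \setminus \{0\}$. So any compact subset of $X$ lies in the union of $B$ and finitely many of them. Now $h^nDx_0 = Dh^nx_0$ converges to $0$ as $n \to +\infty$, because $D$ is compact and fixes $0$. This proves the last sentence of the proposition.

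It remains to deduce (2). Write $g_x \in h^{n(x)}D$. If $x \in B$, then $h^{-n(x)}B$ meets the compact set $D1$, which does not contain $0$. Hence $n(x)$ is bounded below on $B \setminus \{0\}$. Each value of $n(x)$ is taken only on a compact subset of $X \setminus \{0\}$, so $n(x) \to +\infty$ as $x \to 0$. Thus $g_xy \in h^{n(x)}Dy$ tends to $0$.
\end{proof}

\begin{proposition} \label{prop:tree}
Suppose $H$ is unimodular. Then there is a regular tree $T$ of finite valency at least three, and an end $\infty$ of $T$, such that $G$ is isomorphic as a topological group to a closed subgroup of $\aut T$ that fixes $\infty$, and $X$ is $G$-equivariantly homeomorphic to $\partial T \setminus \{\infty\}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:equiv}, the group $D$ is compact. It contains every compact subgroup of $H$, since $\omega$ maps such a subgroup to a finite subgroup of $\R_{>0}$.

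Let $U'$ be a compact open subgroup of $G$ that contains $D$. If $g \in \bigcap_{n \geq 0} h^nU'h^{-n}$, then $g0 \in h^nU'0$ for all $n \geq 0$, and so $g0 = 0$. This intersection is therefore a compact subgroup of $H$. It contains the normal subgroup $D$ of $H$, so it equals $D$.

The open set $h^{-1}U'h$ contains $D$. By compactness, it contains $U := \bigcap_{n=0}^{j} h^nU'h^{-n}$ for some $j$. Then $U$ is a compact open subgroup with
\[ D \leq hUh^{-1} \leq U. \]

Put $P := \bigcup_{n \geq 0} h^{-n}Uh^n$ and $V := U0$. The group $P$ is normalised by $h$, and $P \cap H = D$. Moreover $P0 = \bigcup_{n \geq 0} h^{-n}V = X$. Hence $G = PH = P\langle h \rangle$.

For each $n \in \Z$, the subgroup $h^nUh^{-n}$ of $P$ contains the point stabiliser $D$. So the $P$-translates of its orbit $h^nV$ partition $X$; call them the balls of level $n$. Each is the union of $q := |U : hUh^{-1}|$ balls of level $n+1$, and $q \geq 2$ because $h^nV \to 0$. The element $h$ maps balls of level $n$ to balls of level $n+1$.

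The balls are compact and open, any two lie in a common ball, and those containing a given point form a neighbourhood basis of that point. Joining each ball to the $q$ balls of the next level that it contains, we obtain a regular tree $T$ of valency $q+1$. The ascending chains of balls define an end $\infty$, and the descending chains identify the other ends with the points of $X$.

The group $G$ acts faithfully on $T$ and fixes $\infty$. The stabiliser of the vertex $V$ is the compact open subgroup $U$. Hence $G \to \aut T$ is a topological isomorphism onto a closed subgroup.
\end{proof}

\section{The proof part II: A regular normal subgroup} \label{sec:regular}

In this section we prove Theorem~\ref{thm:tree}. We use the terminology of Section~\ref{sub:trees}. Let $G \leq \aut T$ be closed, fix $\infty$, and act $2$-transitively on $X$.

Fix a point $0 \in X$, let $V_n$ be the ball of level $n$ that contains $0$, and write $V := V_0$. Let $P$ be the normal subgroup of $G$ that preserves the levels, let $U$ be the stabiliser of $V$, and let $D := P_0$. We record some consequences of $2$-transitivity.
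\begin{itemize}
\item For each $n$, the group $P$ is transitive on the ordered pairs of points separated at level $n$. Thus the stabiliser of any ball $b$ induces a $2$-transitive group $L_b$ on $\ch(b)$, and $D$ is transitive on each set $V_n \setminus V_{n+1}$.
\item There exists $h \in G_0$ with $hV_n = V_{n+1}$ for all $n$. Hence $G = P\langle h \rangle$, and $G$ is transitive on balls.
\end{itemize}

We work with two filtrations, one global and one local. For $n \in \Z$, let $N_n$ be the group of elements that fix every ball of level $n$. Each $N_n$ is compact and normal in $P$, and $hN_nh^{-1} = N_{n+1} \leq N_n$. Their intersection is trivial, and their union is the set $N$ of Theorem~\ref{thm:tree}. In particular, $N$ is a normal subgroup of $G$.

For $n \geq 0$, let $U(n)$ be the group of elements of $U$ that fix every ball of level $n$ contained in $V$. This is an open normal subgroup of $U$. Put
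\[ M_n := U(n)/U(n+1). \]

\begin{lemma} \label{lem:nontrivial}
$N_0 \neq N_1$.
\end{lemma}

\begin{proof}
The group $U$ is transitive on the infinite set $V$, so $M_n$ is nontrivial for infinitely many $n$. For each such $n$, choose $g \in U(n)$ that moves a ball $b \subseteq V$ of level $n+1$, and choose $f \in G$ with $fb = V_1$. Then $fgf^{-1}$ moves $V_1$ and fixes every ball of level $0$ in $V_{-n}$. These conjugates lie in the compact group $U$, and any cluster point of them as $n \to \infty$ lies in $N_0 \setminus N_1$.
\end{proof}

Let $n \geq 1$, and let $\mathcal{B}$ be the set of balls of level $n$ contained in $V$. Call $b, z \in \mathcal{B}$ \emph{opposite} if they lie in different children of $V$. The group $U$ is transitive on the ordered pairs of opposite balls.

For opposite $b$ and $z$, let $I(b,z) \leq L_b$ be the group induced on $\ch(b)$ by those elements of $U(n)$ that act trivially on $\ch(z)$. We say that level $n$ is \emph{independent} if $I(b,z)$ is transitive on $\ch(b)$. This does not depend on the choice of the pair $(b,z)$.

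Put $\delta := 1/(2 \cdot q!)$. Fix an integer $r \geq 2$ with $q!\,(1-\delta)^r < \delta$, and put $c := (q!)^r$. The constant $c$ depends only on $q$, and $c \geq q^2$.

\begin{lemma} \label{lem:sampling}
If level $n \geq 1$ is not independent, then $|M_n| \leq c$.
\end{lemma}

\begin{proof}
By the \emph{density} of a subset of $\mathcal{B}$ we mean its size divided by $|\mathcal{B}|$. By the \emph{support} of $g \in U(n)$ we mean the set of $b \in \mathcal{B}$ such that $g$ acts nontrivially on $\ch(b)$.

Fix $b \in \mathcal{B}$. The balls opposite to $b$ form a single orbit of the stabiliser $U_b$, and this orbit has density $(q-1)/q \geq 1/2$. The map $z \mapsto I(b,z)$ is $U_b$-equivariant. Its image is therefore a conjugacy class of subgroups of $L_b$, with at most $q!$ members, and its fibres all have the same size. The intersection of this class is an intransitive normal subgroup of the $2$-transitive group $L_b$, so it is trivial. It follows that for each nontrivial $\sigma \in L_b$, the set
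\[ Z(b,\sigma) := \{z \in \mathcal{B} : z \text{ is opposite to } b \text{ and } \sigma \notin I(b,z)\} \]
has density at least $\delta$.

If $g \in U(n)$ induces $\sigma \neq 1$ on $\ch(b)$, then the support of $g$ contains $Z(b,\sigma)$, by the definition of $I(b,z)$. In particular, every element of $U(n) \setminus U(n+1)$ has support of density at least $\delta$.

Now choose $z_1, \ldots, z_r \in \mathcal{B}$ independently and uniformly at random. Say that $b \in \mathcal{B}$ is \emph{missed} if there is a nontrivial $\sigma \in L_b$ such that no $z_i$ lies in $Z(b,\sigma)$. Each ball is missed with probability at most $q!\,(1-\delta)^r < \delta$. So we may fix $z_1, \ldots, z_r$ in such a way that the missed balls have density less than $\delta$.

Suppose $g \in U(n)$ acts trivially on $\ch(z_i)$ for every $i$. Then every ball in the support of $g$ is missed. The support thus has density less than $\delta$, which forces $g \in U(n+1)$. Hence $M_n$ acts faithfully on $\ch(z_1) \cup \cdots \cup \ch(z_r)$, and so $|M_n| \leq (q!)^r$.
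\end{proof}

\begin{proposition} \label{prop:thin}
If the stabiliser of two points of $X$ is finite, then $|M_n| \leq c$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Suppose instead that $|M_n| > c$ for all $n \geq n_0$, where $n_0 \geq 1$. By Lemma~\ref{lem:sampling}, all these levels are independent. Fix points $x, y \in V$ separated at level $0$. Let $x_n$ and $y_n$ be the balls of level $n$ containing them, and let $W_n$ be the subgroup of $U$ that fixes both $x_n$ and $y_n$. Then $W_n$ contains $U(n)$ and $G_{x,y}$. We claim that
\begin{equation} \label{eq:correct}
W_n = U(n)\,G_{x,y} \qquad \text{for all } n \geq n_0.
\end{equation}

Let $g \in W_n$. The ball $gx_{n+1}$ is a child of $x_n$, and $gy_{n+1}$ is a child of $y_n$. By independence, some element of $U(n)$ maps $gx_{n+1}$ to $x_{n+1}$ and acts trivially on $\ch(y_n)$. Likewise, some element of $U(n)$ maps $gy_{n+1}$ to $y_{n+1}$ and acts trivially on $\ch(x_n)$. Multiplying $g$ on the left by both, we see that the coset $U(n)g$ meets $W_{n+1}$. By induction it meets $W_j$ for every $j \geq n$. By compactness it meets $\bigcap_j W_j = G_{x,y}$, and our claim follows.

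Now $|U : W_n| \leq q^{2n}$ and $|U : U(n)| = |M_0| \cdots |M_{n-1}|$. So \eqref{eq:correct} gives
\[ |G_{x,y}| \geq |W_n : U(n)| \geq q^{-2n}\,|M_0| \cdots |M_{n-1}| \]
for all $n \geq n_0$. The right hand side is unbounded, because $|M_i| \geq q^2+1$ for $i \geq n_0$. Hence $G_{x,y}$ is infinite, a contradiction.
\end{proof}

For the rest of this section, suppose that the stabiliser of two points of $X$ is finite.

\begin{proposition} \label{prop:regular}
The group $N$ is closed, and it is regular on $X$. The map $g \mapsto g0$ is a homeomorphism from $N$ to $X$ that takes $N_n$ onto $V_n$ for every $n$.
\end{proposition}

\begin{proof}
For $n \geq 0$ we have $N_n \leq U(n)$. Conjugating by $h^{-n}$, we see that the image of $N_n$ in $M_n$ is isomorphic to the group induced by $N_0$ on the balls of level $1$ in $V_{-n}$. The orders of these induced groups are nondecreasing in $n$, with supremum $|N_0 : N_1|$. By Proposition~\ref{prop:thin}, it follows that $N_0/N_1$ is finite.

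Call two balls of level $1$ \emph{equivalent} if they have the same stabiliser in $N_0$. This relation is $P$-invariant. It has finitely many classes, since each such stabiliser contains $N_1$. We claim that it has only one.

For $i \geq 1$, choose a ball $b_i$ of level $1$ that is separated from $V_1$ at level $-i$. If $i < j$, then $b_i$ and $b_j$ are separated at level $-j$. By the pigeonhole principle, there are arbitrarily large $j$ for which $b_j$ is equivalent to some $b_i$ with $i < j$. For each such $j$, the transitivity of $P$ shows that any two balls of level $1$ separated at level $-j$ are equivalent. Given two balls of level $1$, choose such a $j$ for which both lie in $V_{-j+1}$. Both are then equivalent to $b_j$, and our claim holds.

Thus the stabiliser in $N_0$ of each ball of level $1$ is $N_1$. Conjugating by powers of $h$, we find that each element of $N_n \setminus N_{n+1}$ moves every ball of level $n+1$. Such an element has no fixed point in $X$, and it maps $0$ into $V_n \setminus V_{n+1}$. So $N$ is semiregular. It is normal, and it is nontrivial by Lemma~\ref{lem:nontrivial}, so it is also transitive.

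Hence $g \mapsto g0$ is a continuous bijection from $N$ to $X$, under which the compact group $N_n$ corresponds to $V_n$. In particular $N \cap U = N_0$. So $N$ is closed, each $N_n$ is open in $N$, and the bijection is a homeomorphism.
\end{proof}

\begin{proposition} \label{prop:abelian}
The group $N$ is isomorphic to $\Q_p^d$ or to $\laurent{p}{t}^d$, for some prime $p$ and some $d \geq 1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:regular}, the group $G_0$ is transitive on $N \setminus \{1\}$ by conjugation, and the orbits of $D$ on this set are the sets $N_n \setminus N_{n+1}$. Each of these generates the corresponding group $N_n$. So a $D$-invariant subgroup of $N$ that meets $N_n \setminus N_{n+1}$ contains $N_n$.

The centraliser in $N$ of the finite group $N_0/N_1$ is $D$-invariant and has finite index. It is contained in no $N_n$, since these have infinite index, and so it equals $N$. Thus $[N, N_0] \leq N_1$.

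Suppose $N$ is not abelian. The commutator subgroup and the centre of $N$ are $G_0$-invariant, so $N$ is perfect and has trivial centre. There is then a largest integer $i \geq 1$ with $[N,N_0] \leq N_i$. Conjugation by $h^i$ gives $[N, N_i] \leq N_{2i}$. By the three subgroups lemma,
\[ [N, N_0] = [[N,N],N_0] \leq [[N,N_0],N] \leq N_{2i}. \]
This contradicts the choice of $i$. Hence $N$ is abelian, and we now write it additively.

The nonzero elements of $N_0/N_1$ form a single $D$-orbit, so this group is an elementary abelian $p$-group for some prime $p$. Therefore each $N_n$ is a pro-$p$ group. All nonzero elements of $N$ have the same order, which must be $p$ or infinite.

If it is $p$, let $t$ act on $N$ as conjugation by $h$. Since $h^n$ contracts $N$, this makes $N$ a topological vector space over $\laurent{p}{t}$. Any lift of a basis of $N_0/N_1$ is a basis of this space.

If it is infinite, then $pN_0$ is a nonzero $D$-invariant subgroup, so it is open. Thus $N_0$ is a finitely generated torsion-free abelian pro-$p$ group, and $N_0 \cong \Z_p^d$ for some $d$. Also $pN = N$, because $pN$ is nonzero and $G_0$-invariant, and $N/N_0$ is a $p$-group. Hence $N \cong \Q_p^d$.
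\end{proof}

\section{The proof part III: Fixed-point-free elements} \label{sec:fpf}

We keep the notation of Section~\ref{sec:regular}, and assume now that $G$ is sharply $2$-transitive on $X$. Identify $X$ with the additive group $N$. Then $G_0 = \langle h \rangle D$ acts by continuous additive automorphisms, freely on $X \setminus \{0\}$, and $G$ consists of the maps $x \mapsto kx + b$ with $k \in G_0$ and $b \in X$. Our aim is the following.

\begin{proposition} \label{prop:planar}
For every nontrivial $k \in G_0$, the additive map $k - 1 : X \to X$ is bijective.
\end{proposition}

The map is injective, because $k$ fixes only $0$. If $X \cong \Q_p^d$, then it is $\Q_p$-linear and hence bijective. So for the rest of this section we assume that $X$ has exponent $p$. In this case $G_0$ need not be linear over any infinite field (see Example~\ref{ex:twist}), and we must first control the way $h$ acts on $D$.

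Let $\alpha$ be the automorphism $k \mapsto hkh^{-1}$ of the profinite group $D$. For $n \geq 0$, put
\[ D(n) := D \cap U(n) = \{k \in D : (k-1)V \subseteq V_n\}. \]
These are open normal subgroups of $D$ with trivial intersection, so they form a neighbourhood basis of the identity. If $k \in D(n+1)$, then $(k-1)V_1 \subseteq V_{n+1}$, and so $\alpha^{-1}(k) \in D(n)$. Thus $D(n+1) \leq D(n) \cap \alpha(D(n))$. By Proposition~\ref{prop:thin},
\begin{equation} \label{eq:displacement}
|D(n) : D(n) \cap \alpha(D(n))| \leq c \qquad \text{for infinitely many } n.
\end{equation}

\begin{lemma} \label{lem:torsionfree}
The group $D(1)$ is torsion-free.
\end{lemma}

\begin{proof}
Suppose $k \in D(1)$ has prime order $\ell$. If $\ell = p$, then $(k-1)^p = 0$, so $k-1$ is not injective. If $\ell \neq p$, take $x \in V \setminus V_1$. Then $k$ fixes $x + kx + \cdots + k^{\ell-1}x$, which is congruent to $\ell x$ modulo $V_1$ and is therefore nonzero. In both cases $k$ has a second fixed point, which is impossible.
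\end{proof}

\begin{lemma} \label{lem:invariant}
The $\alpha$-invariant open normal subgroups of $D$ form a neighbourhood basis of the identity.
\end{lemma}

\begin{proof}
The normal core of an $\alpha$-invariant open subgroup is again $\alpha$-invariant and open. So by Theorem~\ref{thm:BW}, it is enough to show that $\alpha$ contracts no nontrivial element. Suppose it contracts $k \neq 1$. Some $\alpha^n(k)$ lies in $D(1)$, so $k$ has infinite order by Lemma~\ref{lem:torsionfree}. We obtain a contradiction with \eqref{eq:displacement} by an entropy count.

For $j \geq 1$, let $F_j$ be the closed subgroup of $D$ generated by all $j!$-th powers. These subgroups are normal and $\alpha$-invariant, and they form a descending chain with trivial intersection. The element $k^{j!} \in F_j$ is nontrivial and is contracted by $\alpha$. Hence there are infinitely many $j$ for which $F_j \setminus F_{j+1}$ contains a contracted element $k_j$. Let $J$ be a finite set of such indices with $2^{|J|} > c$.

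By \eqref{eq:displacement}, there is an open normal subgroup $O$ of $D$ such that $|O : O \cap \alpha(O)| \leq c$ and $k_j \notin OF_{j+1}$ for all $j \in J$. For $n \geq 1$, put $O_n := \bigcap_{i=0}^{n-1} \alpha^i(O)$. Then $|O_n : O_{n+1}| \leq c$, and so
\begin{equation} \label{eq:upper}
|D : O_n| \leq |D : O| \, c^{n-1}.
\end{equation}

Fix $j \in J$, and put $E := (F_j \cap O)F_{j+1}$ and $E_n := \bigcap_{i=0}^{n-1} \alpha^i(E)$. We have $k_j \notin E$, while $\alpha^i(k_j) \in E$ for all large $i$. Let $g$ be the last term of the sequence $k_j, \alpha(k_j), \alpha^2(k_j), \ldots$ that lies outside $E$. Then $\alpha^n(g) \in E_n \setminus E_{n+1}$ for every $n \geq 1$. Thus $F_j > E_1 > E_2 > \cdots$ is a strictly descending chain. Since $(F_j \cap O_n)F_{j+1} \leq E_n$, we obtain
\[ |F_jO_n : F_{j+1}O_n| = |F_j : (F_j \cap O_n)F_{j+1}| \geq |F_j : E_n| \geq 2^n. \]
Multiplying over $j \in J$ gives $|D : O_n| \geq 2^{|J|n}$. For large $n$ this contradicts \eqref{eq:upper}.
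\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
For $x \neq 0$, let $v(x)$ be the largest $n$ with $x \in V_n$, and put $v(0) := \infty$. If $f : X \to X$ is additive and $v(fx) \geq v(x)+1$ for all $x$, then $1-f$ is bijective, with inverse $\sum_{i \geq 0} f^i$. If $k \notin D$, then this applies to $f = k$ or to $f = k^{-1}$, and so $k-1$ is bijective.

Now let $1 \neq k \in D$ and put $a := k-1$. We will approximate $a$ by a map that is linear over a local field.

By Lemma~\ref{lem:invariant}, there is an $\alpha$-invariant open subgroup $O \leq D$ with $k \notin O$. The function $(g,y) \mapsto v(gy - y)$ is finite and locally constant on the compact set $(D \setminus O) \times (V \setminus V_1)$. So it is bounded above by an integer $e \geq 0$. Any $x \neq 0$ can be written as $h^ny$ with $y \in V \setminus V_1$, and then $ax = h^n(\alpha^{-n}(k) - 1)y$. Hence
\begin{equation} \label{eq:a}
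v(ax) \leq v(x) + e \qquad \text{for all } x \neq 0.
\end{equation}

By Lemma~\ref{lem:invariant} again, there is an $\alpha$-invariant open normal subgroup $O'$ of $D$ contained in $D(e+1)$. Since $O'$ is $\alpha$-invariant, each $g \in O'$ satisfies $v((g-1)x) \geq v(x)+e+1$ for all $x$. Let $\ell$ be the order of the automorphism induced by $\alpha$ on the finite group $D/O'$. Then $\alpha^{j\ell}(k) \in kO'$ for all $j \in \Z$, and so
\begin{equation} \label{eq:close}
v\big((\alpha^{j\ell}(k) - k)x\big) \geq v(x)+e+1 \qquad \text{for all } j \in \Z \text{ and } x \in X.
\end{equation}

Let $y_1, \ldots, y_d \in V$ represent a basis of $V/V_1$. Every $x \in X$ is uniquely a convergent $\F_p$-linear combination of the vectors $h^ny_i$, and $v(x)$ is the least $n$ that occurs in it. Regard $X$ as a vector space over $\laurent{p}{s}$, with $s$ acting as $h^\ell$. The vectors $h^ny_i$ with $0 \leq n < \ell$ form a finite basis. Let $a'$ be the $\laurent{p}{s}$-linear map that agrees with $a$ on this basis. For a basis vector $y$ and $j \in \Z$, we have
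\[ (a - a')h^{j\ell}y = h^{j\ell}\big(\alpha^{-j\ell}(k) - k\big)y. \]
The maps $a$ and $a'$ are continuous and additive, so \eqref{eq:close} gives
\[ v((a-a')x) \geq v(x)+e+1 \qquad \text{for all } x \in X. \]
Comparing this with \eqref{eq:a}, we see that $v(a'x) = v(ax) \leq v(x)+e$ for all $x \neq 0$. Thus $a'$ is injective. It is linear on a finite-dimensional space, so it is bijective, and its inverse lowers $v$ by at most $e$. The map $f := (a')^{-1}(a' - a)$ therefore raises $v$ by at least one. Hence $a = a'(1-f)$ is bijective.
\end{proof}

\section{The proof part IV: Conclusion}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We observed at the start of Section~\ref{sec:regular} that $N$ is a normal subgroup. The remaining assertions are Propositions~\ref{prop:regular} and~\ref{prop:abelian}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moufang}]
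Apply Theorem~\ref{thm:tree} to each end stabiliser $G_\xi$, and call the resulting subgroup $N_\xi$. Its description in terms of horoballs shows that $gN_\xi g^{-1} = N_{g\xi}$ for all $g \in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tree}, the group $G$ satisfies the hypotheses of Theorem~\ref{thm:tree}. So it has a closed abelian regular normal subgroup $N$ of the required form. The nontrivial elements of $N$ have no fixed points. An element outside $N$ has the form $x \mapsto kx + b$ with $1 \neq k \in G_0$, and by Proposition~\ref{prop:planar} it fixes the point $-(k-1)^{-1}b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neardomain}]
Let $F$ be a nondiscrete tdlc topological near-domain, and let $G$ be its affine group. Topologise $G$ by means of the bijection $g \mapsto (g0,g1)$ onto the open subset $F^{(2)}$ of $F \times F$. Then $G$ is a tdlc space.

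If $g$ is the map $x \mapsto a + bx$, then $(g0, g1) = (a, a+b)$, so $a$ and $b$ depend continuously on $g$. Hence both $(g,x) \mapsto gx$ and $(g,x) \mapsto g^{-1}x$ are continuous. Evaluating products and inverses at $0$ and $1$, we see that $G$ is a topological group. Thus $(G,F)$ satisfies Definition~\ref{def:top}.

Multiplication in $F$ is continuous, so $g_xy = xy \to 0$ as $x \to 0$. By Proposition~\ref{prop:equiv} the group $G_0$ is unimodular, and Theorem~\ref{thm:main} applies. Let $N$ be the subgroup it provides.

For $a \neq 0$, the map $x \mapsto a + x$ has no fixed point, because $(F,+)$ is a loop. It is therefore the unique element of $N$ that maps $0$ to $a$. It follows that the homeomorphism $g \mapsto g0$ is an isomorphism from $N$ to $(F,+)$. So $F$ is a near-field, and its additive group is as claimed.

Finally, consider an equation $ax = bx + c$ with $a \neq b$. It clearly has a solution if $a$ or $b$ is zero. Otherwise it is equivalent to $(b^{-1}a)x - x = b^{-1}c$, which has a solution by Proposition~\ref{prop:planar}. Hence $F$ is planar.
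\end{proof}

\section{Examples}

We finish by illustrating the range of the theorems and the role of their hypotheses.

\begin{example} \label{ex:twist}
Every non-archimedean local field satisfies the hypotheses of Theorem~\ref{thm:neardomain}. For an example of characteristic $2$ that is not a field, we use Dickson's classical twisting construction.

Let $F = \laurent{2}{t}$, with valuation $v$, and let $\sigma$ be the continuous automorphism of $F$ with $\sigma(t) = t + t^2$. Keep the addition of $F$, and define a new product by $0 \circ x := 0$ and
\[ a \circ x := a \, \sigma^{v(a)}(x) \qquad (a \neq 0). \]
Since $\sigma$ preserves $v$, this gives a tdlc topological near-field.

Its \emph{kernel} is the set of $x$ such that $(a+b) \circ x = a \circ x + b \circ x$ for all $a$ and $b$. Taking $a = 1$ and $b = t$ shows that such an $x$ is fixed by $\sigma$. Now $\sigma^n(t)$ is a polynomial of degree $2^n$, so $\sigma$ has infinite order. As $F$ is a finite extension of each of its infinite closed subfields, the fixed field of $\sigma$ is $\F_2$. Thus this near-field has infinite dimension over its kernel, and its planarity is not a consequence of linear algebra over the kernel.
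\end{example}

\begin{example}
Give one of the non-split groups of \cite{RST} the discrete topology, and do the same for the set on which it acts. The group is tdlc and its point stabilisers are unimodular. So nondiscreteness cannot be omitted from Theorem~\ref{thm:neardomain} or Theorem~\ref{thm:main}.
\end{example}

\begin{example}
Let $G$ be the full stabiliser of $\infty$ in $\aut T$. It is closed and $2$-transitive on $X$, and its two-point stabilisers are infinite. Here $M_n$ is a direct product of $q^n$ copies of the symmetric group of degree $q$, every level is independent, and $N$ is far from regular. So Theorem~\ref{thm:tree} needs some restriction on two-point stabilisers.
\end{example}

\end{document}
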